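\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fluctuations and deviations of the maximal local time on the inner boundary of simple random walk range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much does the largest number of visits $M(n)$ to an inner boundary point of the random walk range fluctuate? Okada proved that $M(n)\sim\beta_d\log n$ in $\Z^d$, $d\ge2$. For every $d\ge2$ we find the asymptotic distribution of $M(n)$, necessary and sufficient tests for its upper and lower classes, the almost sure asymptotics of the number of frequently visited boundary points, and the exponent of the stretched exponential lower tail. The plane differs from higher dimensions at the second order. For $d\ge3$ the tail exponent has a phase transition.
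\end{abstract}

\section{Introduction}
The study of the most visited site of a simple random walk goes back to Erd\H{o}s and Taylor \cite{ET}. They showed that for $d\ge3$ its number of visits $M_0(n)$ up to time $n$ is asymptotic to a multiple of $\log n$. Their conjecture that $M_0(n)\sim\pi^{-1}(\log n)^2$ for $d=2$ was proved in \cite{DPRZ}. For $d\ge3$, Li and Zheng \cite{LZ1,LZ2} recently obtained Gumbel fluctuations and both tails of $M_0(n)$.

Okada \cite{O} restricted the maximum to the visited sites that have an unvisited neighbor. He proved that this maximum $M(n)$, and the number $\Theta_n(\delta)$ of such sites with at least $\delta\beta_d\log n$ visits, satisfy
\begin{equation}\label{okada}
\frac{M(n)}{\log n}\to\beta_d,\qquad \frac{\log\Theta_n(\delta)}{\log n}\to1-\delta\qquad\text{a.s.}
\end{equation}
for all $d\ge2$ and $0<\delta<1$. We know of no finer result for these quantities.

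Here we determine $M(n)$ down to the constant order, both in law and almost surely. In the plane, $M(n)$ typically equals $\beta_2(\log n-2\log\log n)+O(1)$, yet it exceeds $\beta_2(\log n+\log\log\log n)$ infinitely often. The reason is that most frequently visited boundary points are soon absorbed into the interior. We also show that
\[
P(M(n)<\delta\beta_d\log n)=\exp(-n^{\chi+o(1)}),\qquad
\chi=\min\Big\{1-\delta,\ \frac{d-1-\delta\beta_d\log2}{d+1}\Big\}.
\]
For $M_0(n)$ and $d\ge3$, the corresponding exponent is always $1-\delta$ \cite{LZ1,LZ2}.

We cut the path into independent blocks as in \cite{ET}, and count sites by their first visit as in \cite{O}. Our two-point estimate adapts one of Cs\'aki et al.\ \cite{CFRRS}. In the plane, different blocks interact with probability about $1/\log n$, which is not summable along geometric times. We therefore show that two interactions are rare, and that one interaction rarely coincides with a small value of $M$. For the lower tail we use a change of measure and isoperimetry, following the work of Berestycki and Yadin \cite{BY} on walks penalized by their boundary. We combine these with the familiar conditioning on the endpoints of excursions.

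We mention some further related results. Laws of large numbers for the size of the inner boundary are proved in \cite{O2} and, for the plane, in \cite{DGK}. Its downward deviations for $d\ge3$ are studied in \cite{AS}. The joint first-order behavior of the local times of two neighbors for $d\ge3$ is described in \cite{CFR}. Our lower class test is an analogue of the criterion of Klass \cite{K} for maxima of independent variables.

\section{Framework and Main Results}
Let $S$ be a simple random walk on $\Z^d$, $d\ge2$, with law $P^x$ when $S_0=x$, and put $P=P^0$. Let $R(n)=\{S_0,\dots,S_n\}$, let $K(n,x)$ be the number of visits to $x$ in $[0,n]$, and let $T_x=\inf\{t\ge1:S_t=x\}$. Write $\partial U$ for the set of points of $U$ with a neighbor outside $U$. Define
\begin{gather*}
M(n)=\max_{x\in\partial R(n)}K(n,x),\qquad M^*(n)=\max_{t\le n}M(t),\\
N(n,m)=\sharp\{x\in\partial R(n):K(n,x)\ge m\}.
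\end{gather*}
Let $b$ be a neighbor of $0$ and $\gamma=P(T_0=\infty)$. It is classical that
\[
q:=P(T_0<T_b)=P(T_b<T_0)=\frac{1-\gamma}{2-\gamma}.
\]
Put $\beta_d=-1/\log q$. For $d=2$, where $q=1/2$, set
\begin{gather*}
\lambda^*(n,m)=\frac{4\pi n2^{-m}}{\log n}\,e^{-\pi m/(2\log n)},\qquad
\lambda(n,m)=\frac{\pi}{\log n}\lambda^*(n,m),\\
g(n)=\max\{1,\log n\},\qquad \kappa_2=4\pi^2e^{-\pi/(2\log2)}.
\end{gather*}
For $d\ge3$ set
\[
\lambda^*(n,m)=\frac{2d\gamma}{1-\gamma}nq^m,\quad \lambda(n,m)=\gamma\lambda^*(n,m),\quad g(n)=1,\quad \kappa_d=\frac{2d\gamma^2}{1-\gamma}.
\]
Let $\Lambda(n,m)=\kappa_dnq^m/g(n)^2$. If $m=\beta_d\log n+O(\log\log n)$, then
\begin{equation}\label{Lam}
\lambda(n,m)=\big(1+O(\log\log n/\log n)\big)\Lambda(n,m).
\end{equation}

\begin{thm}\label{m1}
Let $d\ge2$ and $A>0$. Uniformly in integers $1\le m\le A\log n$, the total variation distance between the law of $N(n,m)$ and the Poisson law of mean $\lambda(n,m)$ is $O(\lambda(n,m)\log\log n/\log n)$, and
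\[
P(M(n)\ge m)=\Big(1+O\Big(\frac{(\log\log n)^2}{\log n}\Big)\Big)\big(1-e^{-\lambda(n,m)}\big).
\]
The last formula also holds for $M^*$, with $\lambda^*$ in place of $\lambda$.
\end{thm}

By (\ref{Lam}) and monotonicity in $m$, we have $\sup_m|P(M(n)<m)-e^{-\Lambda(n,m)}|\to0$. Thus $M(n)$ has discretized Gumbel fluctuations around $\beta_d\log(\kappa_dn/g(n)^2)$. The next theorem is the exact form of the first limit in (\ref{okada}).

\begin{thm}\label{m2}
Let $d\ge2$, let $f:\mathbb N\to\mathbb N$ be nondecreasing and unbounded, and put $n_m=\min\{n:f(n)\ge m\}$.

(i) $P(M(n)\ge f(n)\text{ i.o.})$ is $0$ or $1$ according as $\sum_nq^{f(n)}/g(n)$ converges or diverges.

(ii) $P(M(n)<f(n)\text{ i.o.})$ is $0$ or $1$ according as $\sum_me^{-\Lambda(n_m,m)}$ converges or diverges.
\end{thm}

\begin{cor}\label{cor}
Almost surely,
\begin{gather*}
\limsup_{n\to\infty}\frac{M(n)-\beta_2\log n}{\log\log\log n}=\beta_2\quad(d=2),\\
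\limsup_{n\to\infty}\frac{M(n)-\beta_d\log n}{\log\log n}=\beta_d\quad(d\ge3),\\
\liminf_{n\to\infty}\Big(M(n)-\beta_d\log\frac{\kappa_dn}{g(n)^2\log\log n}\Big)=-1\quad(d\ge2).
\end{gather*}
\end{cor}
\begin{proof}
The upper limits follow directly from (i). For the lower limit take, for large $n$,
$f(n)=\lfloor\beta_d\log(\kappa_dn/(a\,g(n)^2\log\log n))\rfloor$.
Then $\Lambda(n_m,m)=a\log m+O(1)$. Apply (ii) with $a=1$ and with $a\downarrow1$.
\end{proof}

We next sharpen the second limit in (\ref{okada}).

\begin{thm}\label{m3}
Let $d\ge2$. For every $\eta>0$ there is $\Gamma$ such that almost surely, for all large $n$,
\[
\Big|\frac{N(n,m)}{\lambda(n,m)}-1\Big|\le\eta
\]
for all $m\ge(\log\log n)^2$ with $\lambda(n,m)\ge\Gamma\log\log n$. In particular, for $0<\delta<1$,
\[
\Theta_n(\delta)\sim\lambda(n,\lceil\delta\beta_d\log n\rceil)\quad\text{a.s.}
\]
\end{thm}

The order of the condition on $\lambda$ is optimal. Indeed, by the proof of Corollary \ref{cor}, $N(n,m)=0$ infinitely often with $\lambda(n,m)\ge(1-o(1))\log\log n$.

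\begin{thm}\label{m4}
For $d\ge2$ and $0<\delta<1$,
\[
\lim_{n\to\infty}\frac{\log\big(-\log P(M(n)<\delta\beta_d\log n)\big)}{\log n}
=\chi:=\min\Big\{1-\delta,\frac{d-1-\delta\beta_d\log2}{d+1}\Big\}.
\]
\end{thm}

For $d=2$ this gives $\chi=(1-\delta)/3$. For $d\ge3$ the Poisson exponent $1-\delta$ is correct exactly when $\delta\ge2/(d+1-\beta_d\log2)$. We identify only the exponent of this tail.

We use the standard heat kernel, Green function, potential kernel and Harnack estimates of \cite{LL}. We also use the Kochen--Stone inequality \cite{KS}: if $\sum P(A_i)=\infty$, then
\[
P(A_i\text{ i.o.})\ge\limsup_{k\to\infty}\frac{(\sum_{i\le k}P(A_i))^2}{\sum_{i,j\le k}P(A_i\cap A_j)}.
\]
Constants $c,C$ may depend on $d$ and on fixed parameters. Time intervals consist of integers, and $n$ is large. We write $L=\log n$ and $\eps=(\log L)/L$.

\section{Proof of Theorem \ref{m1}}
The lemmas of Sections 3 and 5 concern a \emph{horizon} $n$ and a \emph{level} $m$ with
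\begin{equation}\label{range}
(\log L)^{3/2}\le m\le AL.
\end{equation}
Write $\lambda=\lambda(n,m)=n\mu$ and $\lambda^*=n\mu^*$, so that $cq^m/L^2\le\mu\le\mu^*\le Cq^m$. Put
\[
\ell=\lfloor nL^{-30}\rfloor,\qquad h=\lfloor nL^{-40}\rfloor.
\]

A \emph{pair} is $e=(x,z)$ with $|x-z|=1$, and $z$ is its \emph{hole}. A \emph{run} of $e$ is a sequence of $m$ consecutive visits to $\{x,z\}$, all at $x$. By time reversal and the Markov property, for a given time $u$ and given $k$ and $b$,
\begin{equation}\label{run}
P\big(u\text{ is the $k$-th visit of a run of }(S_u,S_u+b)\big)\le q^{m-1}.
\end{equation}
The pair is \emph{thick} for an interval $I$ if, during $I$, the walk visits $x$ at least $m$ times and avoids $z$. For $I\subset[0,n]$ we use four counts:
\begin{itemize}
\item $Z(I)$ counts the pairs that are thick for $I$;
\item $Z^*(I)$ counts the pairs whose first $m$ visits during $I$ exist and form a run;
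\item $Z_\circ^*(I)$ counts those in $Z^*(I)$ for which $\{x,z\}$ is not visited before $I$;
\item $Z_\circ(I)$ counts those in $Z_\circ^*(I)$ for which $z\notin R(n)$.
\end{itemize}

\begin{lem}\label{one}
If $|I|\ge\ell$, then $Z(I)$ and $Z_\circ(I)$ have mean $(1+O(\eps))|I|\mu$, while $Z^*(I)$ and $Z_\circ^*(I)$ have mean $(1+O(\eps))|I|\mu^*$.
\end{lem}
\begin{proof}
Let $\tau=T_0\wedge T_b$ and $\rho(t)=P(T_0<T_b,\,T_0\le t)$, and let $h\le t\le n$. For $d\ge3$, the quantities $P(\tau>t)$, $\rho(t)$ and $P(T_b>t)$ equal $1-2q$, $q$ and $\gamma$ up to $O(t^{-1/2})$.

For $d=2$ we have $P(T_b>t)=P(T_0>t+1)=(1+O(\eps))\pi/L$ by \cite[(2.5)]{ET}. Put $u_k=P(S_k\in\{0,b\})=2/(\pi k)+O(k^{-2})$. The last exit identity $\sum_{k\le t}u_kP(\tau>t-k)=1$, used at $t$ and at $t'=\lceil tL\rceil$, gives
\[
P(\tau>t)\sum_{k\le t}u_k\le1\le P(\tau>t)\sum_{k\le t'}u_k+O(1/L).
\]
Hence $P(\tau>t)=(1+O(\eps))\pi/(2L)$. In terms of the potential kernel $a$, for $y\notin\{0,b\}$,
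\[
P^y(T_0<T_b)=\tfrac12(1+a(y-b)-a(y))=\tfrac12+O(1/|y|).
\]
So $\rho(t)=\frac12-\frac12P(\tau>t)+O(t^{-1/2})$, and
$\rho(t)^{m-1}=(1+O(\eps))2^{1-m}e^{-\pi m/(2L)}$.

Now sum over the $2d$ values of $z-x$ and over the time $u$ of the first visit during $I$. By (\ref{run}), runs that start or end within $mh$ of an endpoint of $I$ contribute at most $Cmhq^m=O(L^{-7}|I|\mu)$. For the remaining $u$, the probability of contributing to either starred count lies between
\[
P(\tau>n)\rho(h)^{m-1}\quad\text{and}\quad P(\tau>h)\rho(n)^{m-1}.
\]
For the unstarred counts, the Markov property at the end of the run adds the factors $P(T_b>n)$ and $P(T_b>h)$ respectively. Substituting the estimates above proves the lemma.
\end{proof}

Let $B(I)$ be the number of pairs with a run that ends in $I$. Let $X(\varrho)$ be the number of ordered couples of distinct pairs $(x,z),(x',z')$ that both have a run in $[0,n]$ and satisfy $|x-x'|\le\varrho$.

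\begin{lem}\label{two}
For every interval $I\subset[0,n]$ and $\varrho\ge0$,
\begin{align*}
E[B(I)(B(I)-1)]&\le CL^6|I|q^m(|I|q^m+e^{-cm}),\\
EX(\varrho)&\le CL^6nq^m(\varrho^dq^m+e^{-cm}).
\end{align*}
\end{lem}
\begin{proof}
For distinct pairs $e,e'$, let $V$ be the number of visits to $x$ plus the number of visits to $x'$ before $\{z,z'\}$ is hit. We claim that there are a constant $\theta_0<\sqrt q$ and numbers $\theta=\theta(e,e')\in[q,\theta_0]$ with
\begin{equation}\label{theta}
\sup_yP^y(V\ge j)\le C\theta^j,\qquad\theta\le q+C/\log(2+|x-x'|).
\end{equation}
From either site, a further visit to $\{x,x'\}$ precedes $\{z,z'\}$ with probability at most $q+P^x(T_{x'}<T_x)\le q+C/\log(2+|x-x'|)$. This proves the claim for large $|x-x'|$, and leaves finitely many configurations up to translation.

If $z\ne z'$, then $P^x(T_x<T_z\wedge T_{z'})<q$ because $\Z^d\setminus\{z\}$ is connected. The same holds for $x'$. One of the two sites must receive $j/2$ visits, so the claim follows.

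If $z=z'$, a lattice symmetry fixes $z$ and exchanges $x$ and $x'$. Let $p=P^x(T_{x'}<T_z)$. Under $P^x$, the variable $V$ is geometric with mean $(1+p)/(1-q)$, hence with ratio $\theta=(q+p)/(1+p)$. Going to $x'$ and back is only one way of returning to $x$ before $z$, so $p^2<q$. Since $q(1+p)^2-(q+p)^2=(1-q)(q-p^2)$, we get $\theta^2<q$. This proves (\ref{theta}).

Reverse time on $[0,n]$, so that ends of runs become starts. Fix $z-x$, $z'-x'$, a time $u$ and a stopping time $v\ge u$. We claim that for deterministic $\bar\theta\ge q$,
\begin{equation}\label{both}
P(\text{runs of $e\neq e'$ start at $u$ and $v$},\ \theta(e,e')\le\bar\theta)\le Cm^2\bar\theta^{2m}.
\end{equation}
Indeed, the first run makes some number $k\le m$ of visits before $v$, at cost at most $q^{k-1}$. From $v$ until one of the runs is complete, both holes are avoided. Making $j$ visits in this phase costs at most $C\bar\theta^j$. The remaining visits cost at most $q^{2m-k-j-1}$. Summing over $k$ and $j$ gives (\ref{both}).

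Choose $a>0$ with $e^{da}\theta_0^2<q$. The sum of $\theta^{2m}$ over $|x'-x|\le e^{am}$ is at most $Cq^me^{-cm}$. For $|x'-x|>e^{am}$ we have $\theta^{2m}\le Cq^{2m}$. We may assume that no site has more than $L^4$ visits in $[0,n]$. Indeed, since $P(T_0>n)\ge c/L$, the contrary event contributes at most $Cn^3e^{-cL^3}$ to either expectation.

For each value of $x'-x$, apply (\ref{both}) with $v$ the $i$-th visit to $x'$ from time $u$ on, where $i\le L^4$. Summing over $u$, $i$ and $x'-x$ bounds $EX(\varrho)$. It also bounds the part of the first expectation with $|x'-x|\le e^{am}$. For the other part, sum (\ref{both}) over the at most $|I|^2$ deterministic choices of $u,v$.
\end{proof}

The \emph{blocks} are $I_i=[(i-1)\ell,i\ell)$ for $1\le i\le n/\ell$, together with the incomplete block $[\lfloor n/\ell\rfloor\ell,n]$. The variables $Z_i=Z(I_i)$ are i.i.d. By the two lemmas,
\begin{equation}\label{block}
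EZ_1=(1+O(\eps))\ell\mu,\qquad E[Z_1(Z_1-1)]\le CL^{-20}(1+\lambda)\ell\mu.
\end{equation}
The same holds for $Z^*(I_i)$, with $\mu^*$ and $\lambda^*$.

\begin{proof}[Proof of Theorem \ref{m1}]
We may take $A\ge2\beta_d$. The total variation bound is trivial unless $\lambda\le L$, and then (\ref{range}) holds. Both $Z([0,n])$ and $\sum Z_i$ dominate $\sum Z_\circ(I_i)$, and all three have mean $(1+O(\eps))\lambda$. Also $0\le Z([0,n])-N(n,m)\le X(0)$. With (\ref{block}), this gives
\[
E\Big|N(n,m)-\sum_i1_{\{Z_i\ge1\}}\Big|\le C\eps\lambda.
\]
The sum is binomial with mean $(1+O(\eps))\lambda$ and success probability $O(L^{-29})$. Its law is therefore within $C\eps\lambda$ of the Poisson law of mean $\lambda$.

The formula for $P(M(n)\ge m)$ follows when $\lambda=O(\log L)$. For smaller $m$, use monotonicity and the largest level at which $\lambda\ge\log L$. Finally, $M^*(n)\ge m$ if and only if $Z^*([0,n])\ge1$, and the same argument applies to the starred counts.
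\end{proof}

\section{The upper class in Theorem \ref{m2}}
\begin{proof}[Proof of Theorem \ref{m2} (i)]
Let $E_u$ be the event that, for some $b$, the set $\{S_u,S_u+b\}$ is not visited before $u$ and its next $f(u)-1$ visits are at $S_u$. Then $P(E_u)\le Cq^{f(u)}/g(u)$. Almost surely, each site is visited only finitely often before any given neighbor. So if $M(t)\ge f(t)$ infinitely often, then infinitely many sites are involved, and $E_u$ occurs at their first visits. The Borel--Cantelli lemma settles the convergent case.

In the divergent case, use the horizons $2^{j+1}$ and the levels
\[
m_j=\max\{f(2^{j+1}),\lceil\beta_d\log(2^j/g(2^j))\rceil\}.
\]
The numbers $2^jq^{m_j}/g(2^j)$ are at most one, and their sum diverges by Cauchy condensation. Discard the $j$ with $m_j>2\beta_d\log2^{j+1}$, whose contribution is finite. For each remaining $j$ take the blocks $I\subset[2^j,2^{j+1})$. All these intervals are disjoint, so the events $A'_I=\{Z^*(I)\ge1\}$ are independent.

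Let $A_I=\{Z_\circ^*(I)\ge1\}\subset A_I'$. By Lemma \ref{one} and (\ref{block}), both events have probability $(1+o(1))\ell\mu^*$. These probabilities have infinite sum. By the Kochen--Stone inequality, infinitely many $A_I$ occur almost surely. On $A_I$ we have $M(t)\ge m_j\ge f(t)$ for some $t\in I$.
\end{proof}

\section{The lower class in Theorem \ref{m2}}
\subsection{Reduction to a key lemma}
Put $W(t)=\sum_{i\le t/\ell}Z_i$. We compare $N(t,m)$ with this increasing process.

\begin{lem}\label{key}
Assume (\ref{range}).

(i) With $a=20+L^{-1/10}\lambda$,
\[
P\Big(\max_{t\le n}|N(t,m)-W(t)|>4a\Big)\le CL^{-5/2}.
\]

(ii) Let $\lambda\le(\log L)^2$ and $s\le n$. Outside an event of probability $o(e^{-\mu s})+O(L^{-13/12})$, uniformly in $m$ and $s$,
\[
W(s)=0\ \Longrightarrow\ M(s)<m,\qquad W(s)\ge1\ \Longrightarrow\ \min_{s\le t\le n}M(t)\ge m.
\]
\end{lem}

\begin{proof}[Deduction of Theorem \ref{m2} (ii) from Lemma \ref{key}]
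Let $\nu_m=\min\{n\ge8:\Lambda(n,m)\ge2\log m\}$ and $s_m=\min\{n_m,\nu_m\}$. Both sequences are nondecreasing and unbounded. At level $m$ use the horizon $n=\nu_{m+1}$, and denote the corresponding $\mu,W$ by $\mu_m,W_m$. Then $L\sim m/\beta_d$, $\lambda=O(\log m)$ and $\mu_{m+1}/\mu_m\to q$.

Put $a_m=\mu_ms_m$. We have $a_m=\Lambda(s_m,m)+o(1)$. This follows from (\ref{Lam}) if $s_m\ge n/L^3$, and otherwise both sides are $o(1)$. The indices with $n_m>\nu_m$ contribute $O(m^{-2})$ to each of $\sum e^{-a_m}$ and $\sum e^{-\Lambda(n_m,m)}$, so these series converge together. By (\ref{block}),
\[
P(W_m(s_m)=0)=e^{-a_m+o(1)}.
\]

Suppose that the series converge. By Lemma \ref{key} (ii) and the Borel--Cantelli lemma, almost surely $M\ge m$ on $[s_m,\nu_{m+1}]$ for all large $m$. For large $t$ choose $m$ with $s_m\le t<s_{m+1}$. Then $f(t)\le m\le M(t)$.

Suppose that they diverge, and keep only large $m$ with $s_m=n_m$. Let
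\[
A_m=\{W_m(s_m)=0,\ M(s_m)<m\}.
\]
By Lemma \ref{key} (ii), $P(A_m)=(1+o(1))e^{-a_m}+O(m^{-13/12})$. For $m'=m+j>m$, the counts of the blocks of level $m'$ inside $[s_m,s_{m'})$ are independent of $A_m$. Since $\mu_{m'}\le(2/3)^j\mu_m$,
\[
P(A_m\cap A_{m'})\le\exp\big(-a_m-a_{m'}+(2/3)^ja_m+o(1)\big).
\]
Fix $\eta>0$ and distinguish whether $(2/3)^ja_m\le\eta$. For large $m$ the bound is at most
\[
e^{2\eta}e^{-a_m-a_{m'}}+2e^{-a_{m'}}\exp\big(-\eta(3/2)^j/3\big).
\]
The last factor is summable in $j$. The Kochen--Stone inequality gives $P(A_m\text{ i.o.})\ge e^{-2\eta}$, and $\eta$ is arbitrary. On $A_m$ we have $M(n_m)<f(n_m)$.
\end{proof}

\subsection{Preparations for the proof of Lemma \ref{key}}
Call a pair \emph{defective} if it is thick for some $I_i$ or some $[0,i\ell)$, $i\le n/\ell$, and $\{x,z\}$ is visited in two different blocks. Let $D$ be the number of defective pairs. Let $D'$ count the triples $(e,i,j)$, $i<j$, with $e$ thick for both $I_i$ and $I_j$.

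If $t$ lies in the block $I$, then
\begin{equation}\label{compare}
-D-D'-X(0)\le N(t,m)-W(t)\le D+B(I).
\end{equation}
Indeed, $W(t)$ counts at least $W(t)-D'$ distinct pairs, and those that are not defective are thick for $[0,t]$. Conversely, a pair that is thick for $[0,t]$ has a run ending in $I$, or is defective, or is counted in $W(t)$.

Call a pair \emph{marginal} if it has a run in $[0,n]$ with a visit within $h$ of an endpoint of a block. Let $D_0$ be the number of such pairs. Put $r=\sqrt nL^{-21}$ and
\[
X=X(\varrho)+\sum_{\text{blocks }I}B(I)(B(I)-1),
\]
where $\varrho=3r$ for $d=2$ and $\varrho=0$ for $d\ge3$. By (\ref{run}), $ED_0\le C(n/\ell)hmq^m$. By the Markov property, $ED'\le(n/\ell)^2q^{m-1}EZ_1$. Together with Lemma \ref{two}, this yields
\begin{equation}\label{small}
\begin{gathered}
E[D_0+D'+X(0)]\le CL^{-7}\lambda,\qquad EX\le CL^{-20}\lambda(1+\lambda),\\
EB(I)\le CL^{-28}\lambda\quad\text{for each block }I.
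\end{gathered}
\end{equation}
Thus, outside an event of probability $O(L^{-6})$, we may assume
\begin{align}
&D_0,D',X(0)\le a,\quad X\le a^2/10\quad\text{(so all $B(I)\le a$)}&&\text{in (i)},\label{gi}\\
&D_0=D'=X=0,\quad B(I)=0\text{ for the block $I\ni s$}&&\text{in (ii)}.\label{gii}
\end{align}
It remains to control the defective pairs that are not marginal.

\subsection{Proof of Lemma \ref{key} for $d\ge3$}
Let $t_1<\dots<t_m$ be a run of such a pair. Either some $t_{j+1}-t_j$ is at least $h$, or the run lies in one block. In the second case $\{x,z\}$ is visited before $t_1-h$ or after $t_m+h$. The walk visits $\{0,b\}$ at a time $\ge h$ with probability $O(h^{-1/2})$. So the expected number of these pairs is at most $Cnmq^mh^{-1/2}\le L^{-7}\lambda$. Both assertions follow from (\ref{compare}) and Markov's inequality.\qed

\subsection{Proof of Lemma \ref{key} for $d=2$}
A \emph{sojourn} of $(x,z)$ starts at a visit to $\{x,z\}$ and ends when $|S-x|\ge r$. The next sojourn starts at the next visit. It has \emph{type} $k\ge1$ if it avoids $z$ and visits $x$ at least $k$ times. Every sojourn has type $0$. Given the past, a sojourn has type $k$ with probability at most $Cw_k$, where $w_0=1$ and $w_k=2^{-k}/L$ for $k\ge1$.

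If $|y-x|\ge r-1$, then
\[
P^y(T_x\le n)\le\frac{\sum_{t\le2n}P^y(S_t=x)}{\sum_{t\le n}P(S_t=0)}\le C\eps.
\]
Therefore, given the past at a stopping time $\sigma$, the expected number of type $k$ sojourns that start in $[\sigma,n]$ is at most
\begin{equation}\label{soj}
C\big(\eps+1_{\{|S_\sigma-x|<r\}}\big)w_k.
\end{equation}

Let $\Omega$ be the event that $\max_{t\le n}|S_t|\le\sqrt n\log L$ and that all sojourns starting by time $n$ last at most $h$ steps. Since $h\sim r^2L^2$,
\[
P(\Omega^c)\le Ce^{-c(\log L)^2}+Cne^{-cL^2}\le L^{-6}.
\]
Let $Y$ be the number of nonmarginal defective pairs on $\Omega$, and put $Y=0$ off $\Omega$.

Take a pair counted by $Y$, and its first run in the interval for which it is thick. Each sojourn meeting this run lies in a single block of that interval, so it avoids $z$. If only one sojourn meets the run, then the pair has another sojourn, because it is defective. Hence the pair has $p\ge2$ sojourns starting by time $n$ whose types, in chronological order, form one of the \emph{patterns}
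\[
(m,0),\qquad(0,m),\qquad(k_1,\dots,k_p)\ \text{ with }k_i\ge1,\ \sum k_i=m.
\]
Give a pattern the weight $\prod_i(C_1\eps w_{k_i})$, where $C_1$ is a large constant. As $m\le AL$, the total weight is at most
\begin{equation}\label{weight}
C\eps^22^{-m}/L+2^{-m}\sum_{p\ge2}m^{p-1}(C_1\eps/L)^p\le C\eps^22^{-m}/L.
\end{equation}
The patterns with $p\ge3$ have total weight at most $C\eps^32^{-m}/L$.

Call $j\le3$ pairs \emph{separated} if their sites $x$ are more than $3r$ apart. Their sojourns are then disjoint in time, and each ends at distance at least $r$ from all these sites. Patterns of lengths $p_1,\dots,p_j$ can be interleaved in at most $3^{p_1+\dots+p_j}$ ways. For each interleaving, apply (\ref{soj}) at time $0$ and at the ends of the listed sojourns. The probability that all $j$ pairs show a pattern is then at most
\[
\prod_{i\le j}\big(1+\eps^{-1}1_{\{|x_i|<r\}}\big)\,C\eps^22^{-m}/L.
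\]
Let $Y_j$ be the number of ordered separated $j$-tuples of pairs counted by $Y$. Summing over $|x_i|\le\sqrt n\log L$ gives
\begin{equation}\label{tuples}
EY_j\le C\zeta^j\quad(j\le3),\qquad\zeta:=\lambda(\log L)^4/L.
\end{equation}

(i) If $Y>a$ and (\ref{gi}) holds, then $Y_3\ge Y^3-3Y(Y+X)\ge a^3/2$. By (\ref{tuples}), this has probability at most $C(\zeta/a)^3\le CL^{-5/2}$. Since $D\le D_0+Y$ on $\Omega$, (\ref{compare}) proves (i).

(ii) On $\Omega$ and (\ref{gii}) we have $D=Y$, and $P(Y\ge2,X=0)\le C\zeta^2$. By (\ref{compare}), it remains to bound $P(Y\ge1,W(s)\le1)$. If $\mu s\le\frac12\log L$, it is at most $C\zeta=o(e^{-\mu s})$.

Suppose that $\mu s>\frac12\log L$, so that $s\ge n/(2\log L)$. Patterns with $p\ge3$ contribute at most $C\eps\zeta$. Form five consecutive groups of $\lfloor s/(5\ell)\rfloor$ blocks each in $[0,s]$. On $\Omega$, two sojourns meet at most four groups. Fix a group $[t_1,t_2)$, and let $F$ be the event that the sum of its $Z_i$ is at most one. Then $F\supset\{W(s)\le1\}$, and $F$ is independent of the past at $t_1$. By (\ref{block}),
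\[
P(F)\le C(1+\mu s)e^{-\mu s/5}\le L^{-1/11}.
\]
Consequently
\[
E\big[1_F(\eps+1_{\{|S_{t_2}-x|<r\}})\,\big|\,S_0,\dots,S_{t_1}\big]\le\eps P(F)+\frac{Cr^2}{t_2-t_1}\le C\eps L^{-1/11}.
\]
Repeat the proof of (\ref{tuples}) for $j=1$, on the event $F$, with two sojourns that avoid this group. If both precede the group, we gain the factor $P(F)$. Otherwise, apply (\ref{soj}) with $\sigma=t_2$ to the first one that follows it, and use the last display. In either case we gain $CL^{-1/11}$. Summing over the groups,
\[
P(Y\ge1,W(s)\le1)\le C\zeta(\eps+L^{-1/11})=O(L^{-13/12}).
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{m3}}
Assume $\eta<1$ and use the horizon $n=2^j$. A level $m$ that is admissible at some time $t\in[n/2,n]$ satisfies (\ref{range}) with $A=2\beta_d$, and $\lambda\ge\frac12\Gamma\log L$. For such $t$, both $\lambda(t,m)$ and $EW(t)$ equal $(1+O(\eps))\mu t$. We claim that for large $\Gamma$,
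\[
P\Big(\max_{t\le n}|W(t)-EW(t)|>\eta\lambda/4\Big)\le CL^{-3}.
\]
If $\lambda\ge L^3$, this follows from Kolmogorov's inequality, since (\ref{block}) gives $\mathrm{Var}\,W(n)\le C(\lambda+L^{-20}\lambda^2)$. If $\lambda<L^3$, then all $Z_i\le1$ outside an event of probability $O(L^{-14})$. Bernstein's maximal inequality for the indicators $1_{\{Z_i\ge1\}}$ then gives the bound $2e^{-c\eta^2\lambda}\le L^{-3}$.

Combine the claim with Lemma \ref{key} (i) and sum over the $O(L)$ levels. The total is $O(j^{-3/2})$, and the Borel--Cantelli lemma applies.\qed

\section{Proof of Theorem \ref{m4}}
Let $m=\lceil\delta\beta_dL\rceil$ and $\delta'=\delta\beta_d\log2\le\delta$. Then $q^m\asymp n^{-\delta}$ and $2^{-m}\asymp n^{-\delta'}$. We estimate $P(M(n)<m)$. Throughout, $\eta>0$ is small and fixed, and tends to zero at the end.

\subsection{Proof of the lower bound for $d\ge2$}
For an integer $1\le t\le n/4$, let $Z'$ be the number of pairs that are thick for $[0,n-2t]$ at level $m-1$. We claim that
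\begin{equation}\label{repair}
P(M(n)<m)\ge(2d)^{-2t}(n+1)^{-t}P(Z'\le t).
\end{equation}
Take a path of length $n-2t$ with $Z'\le t$. Insert a detour $x,z,x$ for each thick pair, and append a straight segment to reach length $n$. The thick sites become interior, new sites have at most $2d+1$ visits, and all other sites gain at most one visit. So the new path has $M(n)<m$. It determines the old path once the positions of the detours are specified. This proves (\ref{repair}).

By (\ref{run}), $EZ'\le Cn^{1-\delta}$. Markov's inequality and (\ref{repair}) give the lower bound $\exp(-n^{1-\delta+o(1)})$. This suffices if $\delta'\ge2/d$, since then $\chi=1-\delta$.

Let $\delta'<2/d$. Put $w=n^{\delta'/2}$ and $\varrho=\lfloor(nw/L^4)^{1/(d+1)}\rfloor$. Then $w=o(\varrho)$ and
\[
\varrho^{d-1}/w=n^{\chi'+o(1)},\qquad\chi':=(d-1-\delta')/(d+1).
\]
Let $U=\{\|x\|_\infty\le\varrho\}$ and
\[
\phi(x)=\begin{cases}1+(\varrho-\|x\|_\infty)/\sqrt{\varrho w},&x\in U,\\ \exp(-(\|x\|_\infty-\varrho)/w),&x\notin U.\end{cases}
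\]
For neighbors, $\phi(y)/\phi(x)=1+O(1/w)$. Moreover,
\begin{gather*}
\sum_x\phi(x)^2\asymp\varrho^{d+1}/w\asymp n/L^4,\qquad
\sum_{\|x\|_\infty\ge\varrho}\phi(x)^2\le C\varrho^{d-1}w,\\
\sum_{|x-y|=1}(\phi(x)-\phi(y))^2\le C\varrho^{d-1}/w.
\end{gather*}
Let $\tilde P$ be the law of the stationary walk with conductances $\phi(x)\phi(y)$. The relative entropy of its step from $x$, with respect to a simple step, is at most $C\sum_{|y-x|=1}(\phi(y)/\phi(x)-1)^2$. So its first $n$ increments have relative entropy $\mathcal H\le CL^4\varrho^{d-1}/w$.

Conductances in $U$ are at least one, so effective resistances between points of $U$ are $O(L)$. By the commute time identity, mean hitting times between these points are $O(n/L^3)$. By Matthews' bound, the mean time to cover $U$ from a point of $U$ is $O(n/L^2)$; see \cite{LP} for both tools. Since $\tilde P(S_0\notin U)=O(w^2/\varrho^2)$, the set $U$ is covered by time $n/2$ with $\tilde P$-probability $1-o(1)$.

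With unit conductances, the effective resistance across a central edge of a large box tends to $1/d$. On boxes of any fixed size our conductances are constant up to a factor $1+o(1)$. Rayleigh's monotonicity principle thus gives $\tilde P^x(T_z<T_x)\ge\frac12-o(1)$, uniformly over pairs. Hence the expected number of pairs in $Z'$ with hole outside $U$ is at most
\[
Cn\,\tilde P(\|S_0\|_\infty\ge\varrho)\big(\tfrac12+o(1)\big)^{m-2}\le\varrho^{d-1}w\,n^{-\delta'+o(1)}=n^{\chi'+o(1)}.
\]
For $t=\lceil n^{\chi'+\eta}\rceil$ we conclude that $\tilde P(Z'\le t)\ge1/2$. The entropy inequality $\tilde P(E)\log(1/P(E))\le\mathcal H+\log2$ gives $P(Z'\le t)\ge e^{-2\mathcal H}/4$. Now (\ref{repair}) yields $P(M(n)<m)\ge\exp(-n^{\chi'+2\eta})$.\qed

\subsection{Preparations for the upper bound}
Let $U_j'\subset U_j''$, $1\le j\le J$, be boxes such that the $U_j''$ are disjoint and nonadjacent. An \emph{excursion at $j$} runs from an entrance into $U_j'$ to the next exit from $U_j''$. A \emph{conditioned list} consists of a fixed number of independent excursions at $j$, each with a prescribed starting point in $\partial U_j'$ and conditioned on a prescribed exit point.

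\begin{lem}\label{cond}
Let $F_j\ge0$ be a function of the excursions at $j$ whose mean is at most $1+1/J$ for every conditioned list. Evaluate $F_j$ on the excursions completed by time $n$. There is a random set of at most two exceptional indices such that
\[
E\prod_{j\text{ not exceptional}}F_j\le e(n+1).
\]
For every nonexceptional $j$, all visits to $U_j'$ up to time $n$ belong to completed excursions.
\end{lem}
\begin{proof}
Order all excursions chronologically, and let $\nu\le n$ be the number completed by time $n$. The exceptional indices are that of excursion $\nu+1$ and the one with $0\in U_j'$, if they exist.

Fix a value $k$ of $\nu$. Bound its contribution by the same product formed from the first $k$ excursions, on the event that they exist, with no constraint on time. Condition on the path with the interiors and durations of these $k$ excursions erased. This determines the exceptional indices. The erased excursions are independent and are conditioned only on their endpoints. So the contribution is at most $(1+1/J)^J\le e$.
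\end{proof}

We shall tile $\Z^d$ by cubes $Q$ of side $s\le n$, and consider only those within distance $2s$ of $[-n,n]^d$. Write $kQ$ for the concentric cube of side $ks$. We apply Lemma \ref{cond} to fixed dilations of the cubes, after splitting them into a bounded number of families to which it applies.

\begin{lem}\label{iso}
Let $u\ge1$. Consider unions $U$ of cubes meeting $[-n,n]^d$ such that at most $u$ cubes outside $U$ share a face with $U$. The probability that the walk spends at least $n/2$ of the times in $[0,n]$ in one such $U$ is at most
\[
\exp\big(CuL-cn\,s^{-2}u^{-2/(d-1)}\big).
\]
\end{lem}
\begin{proof}
The set $U$ is determined by its at most $2du$ boundary faces, so there are at most $e^{CuL}$ choices. By isoperimetry, $|U|\le Cs^du^{d/(d-1)}$. Since $P^y(S_t\in U)\le C|U|t^{-d/2}$, the expected fraction of a period of length $C'|U|^{2/d}$ spent in $U$ is at most $1/8$, whatever the past. Azuma's inequality over successive periods gives the bound $C\exp(-cn|U|^{-2/d})$ for each $U$.
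\end{proof}

\subsection{Proof of the upper bound for $d=2$}
Let $s=\lceil n^{\delta/2+\eta}\rceil$ and $u=n^{\chi-\eta}$. Use excursions from $3Q$ to the exit of $9Q$. We first show that a conditioned excursion has, with probability at least $c$, a thick pair whose hole lies in $Q$.

By the invariance principle, a walk started in $3Q$ does the following with probability at least $c$. It stays in $7Q$ up to time $3s^2$, stays in $\frac12Q$ during $I=[s^2,2s^2]$, and is outside $3Q$ at time $3s^2$. For the horizon $3s^2$, (\ref{range}) holds and $\lambda\to\infty$. By (\ref{block}) and Chebyshev's inequality, $\sum_{I_i\subset I}Z_i\sim\lambda/3$ in probability. By Lemma \ref{one}, the same holds for $\sum_{I_i\subset I}Z_\circ(I_i)$. So $Z_\circ(I)\ge1$ with probability $1-o(1)$. From outside $3Q$, a given hole in $Q$ is hit before the exit of $9Q$ with probability $O(1/L)$. By Harnack's inequality in $7Q$, conditioning on the exit point changes the probability of the initial path, and this hitting probability, only by bounded factors. This proves the assertion.

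For a conditioned list, let $\xi_Q=1$ if the list is nonempty and avoids $Q$, and let $\xi_Q=0$ otherwise. Let $G_Q$ be the event that some pair with hole in $Q$ is thick for the whole list. Require the first excursion to have such a pair and the others to avoid $Q$. This shows that $P(G_Q)\ge cP(\xi_Q=1)$. So for a small constant $a>0$,
\[
E[e^{a\xi_Q}1_{G_Q^c}]\le1-P(G_Q)+(e^a-1)P(\xi_Q=1)\le1.
\]
If $M(n)<m$, then $G_Q$ fails for all nonexceptional cubes. By Lemma \ref{cond}, the probability that $M(n)<m$ and more than $u$ unvisited cubes adjoin visited ones is at most $Cne^{-cu}$. By Lemma \ref{iso}, the probability that there are at most $u$ such cubes is at most $\exp(CuL-cn^\chi)$, because $1-\delta=3\chi$. Hence $P(M(n)<m)\le\exp(-n^{\chi-2\eta})$.\qed

\subsection{Proof of the upper bound for $d\ge3$}
Fix $b$, and let $V_x$ be the number of visits to $\{x,x+b\}$, either up to time $n$ or by a list of excursions. Put $\psi(j)=2^{-j}q^{(m-j)_+}$ for $1\le j\le2m$, and $\psi(j)=0$ otherwise.

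\begin{lem}\label{local}
For all $t>0$,
\[
P\Big(M(n)<m,\ \sum_x\psi(V_x)\ge t\Big)\le Cn^2\exp(-ctL^{-2d-1}).
\]
\end{lem}
\begin{proof}
Let $z=x+b$. Take for $U'=U''$ a box with sides of order $L^2$ that is invariant under the reflection exchanging $x$ and $z$. Let $G$ be its Green function. The visits of an excursion from $y$ to $y'$ to the set $\{x,z\}$ spell a word. A nonempty word $v_1\dots v_k$ has probability proportional to
\[
\alpha(v_1)\,p(v_1,v_2)\cdots p(v_{k-1},v_k)\,\alpha'(v_k).
\]
Here $\alpha$ is the entrance law from $y$, and $\alpha'(v)$ is the probability of exiting at $y'$ with no further visit. The transition probabilities inside the box satisfy $p(v,v')=q+O(L^{-2})$. With sums over $v'\in\{x,z\}$,
\[
G(y,v)=\sum_{v'}\alpha(v')G(v',v),\qquad P^v(\text{exit at }y')=\sum_{v'}G(v,v')\alpha'(v').
\]
The left sides are positive and harmonic in $v$ within distance $cL^2$ of $x$, so their values at $x$ and $z$ have ratio $1+O(L^{-2})$. Since $G(x,x)\pm G(x,z)\in[c,C]$, taking sums and differences shows the same for $\alpha$ and $\alpha'$.

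In a conditioned list, fix the lengths of all the words, with total $j\in[1,2m]$. The $2^j$ choices of letters then have comparable probabilities. Choose all letters equal to $x$. If $j<m$, append $m-j$ more letters $x$ to the last nonempty word, which costs a factor at least $cq^{m-j}$. For fixed $j$, different lengths give different outcomes. Hence
\[
P((x,z)\text{ is thick for the list})\ge c\max_j\psi(j)P(V_x=j)\ge\frac{c}{2m}E\psi(V_x).
\]
Thus $F=e^{a\psi(V_x)/m}1_{\{(x,z)\text{ not thick}\}}$ has mean at most one for a small constant $a>0$. Split $[-n-1,n+1]^d$ into $O(L^{2d})$ families and apply Lemma \ref{cond} to each.
\end{proof}

We now show that $\sum\psi(V_x)$ is large. Put
\[
\sigma=\min\{\delta',2/d-\eta\},\quad s=\lceil n^{\sigma/2}\rceil,\quad\chi_1=\frac{d-1-\sigma}{d+1},\quad u=n^{\chi_1}s^{2-d}.
\]
Then $u\asymp n^{(d-1)(2-d\sigma)/(2d+2)}\to\infty$, and
\begin{equation}\label{par}
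ns^{-2}u^{-2/(d-1)}\asymp n^{\chi_1},\quad s^dm=o(n),\quad\chi_1\ge\chi,\quad\chi_1+\sigma-\delta'\ge\chi-\eta.
\end{equation}
For the last inequality, note that $\chi_1+\sigma\ge1-\eta$ if $\sigma\ne\delta'$.

Let $K(Q)$ be the time spent in $Q$. Call $Q$ \emph{heavy} if $K(Q)\ge s^dm/2$, and \emph{light} otherwise. Set
\begin{align*}
N_1(Q)&=\sharp\{x\in Q:1\le V_x\le(1+\eta)m\},\\
N_2(Q)&=\sharp\{x\in Q:|V_x-m|\le\eta m\}.
\end{align*}

Use excursions from $\Gamma Q$ to the exit of $\Gamma^2Q$, where $\Gamma=\Gamma(\eta)$ is large. On $\frac12\Gamma Q$, the Green function of a conditioned excursion is a product of two positive harmonic functions. On $5Q$ it is therefore constant up to a factor $1+\eta/10$, and it is of order $s^{2-d}$. Consider a conditioned list of $k$ excursions. There is $v\asymp ks^{2-d}$ such that, for $x\in Q$ and for $\tilde Q$ equal or adjacent to $Q$,
\[
|EV_x-v|\le\frac{\eta v}{10},\qquad\Big|EK(\tilde Q)-\frac{s^dv}2\Big|\le\frac{\eta s^dv}{20},\qquad\mathrm{Var}\,V_x\le Cv.
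\]
The variance bound holds because each visit is followed by a bounded expected number of further visits in the same excursion.

From any point of $5Q$, a conditioned excursion spends expected time $O(s^2)$ in $5Q$. By the Markov property, this time divided by $s^2$ has a bounded exponential moment. Replacing one excursion changes $K(\tilde Q)$, $N_1$ and $N_2$ by at most twice the time spent in $5Q$ by the old and new excursions. Let $\Psi$ be $s^{-2}$ times a linear combination of these variables with bounded coefficients. Its martingale differences have bounded conditional exponential moments, so
\begin{equation}\label{conc}
Ee^{a(\Psi-E\Psi)}\le e^{Ca^2k}\qquad(|a|\le c).
\end{equation}
This has three consequences.
\begin{itemize}
\item[(a)] If $v\ge(1+\eta/2)m$, then $Q$ is light with probability at most $\exp(-cms^{d-2})$.
\item[(b)] If $v\le(1-\eta/2)m$, the same bound holds for the probability that $Q$ has a heavy neighbor.
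\item[(c)] Otherwise $EN_2\ge s^d/2$ by Chebyshev's inequality, and so $P(N_2\le s^d/4)\le\exp(-cs^{d-2}/m)$.
\end{itemize}
Call $Q$ \emph{bad} if it is light, has a heavy neighbor, and has $N_2\le s^d/4$. For every conditioned list this has probability at most $p_0=\exp(-s^{d-2}/L^2)$. Apply Lemma \ref{cond} with $F=p_0^{-1/2}$ for a bad cube and $F=1$ otherwise. This gives
\begin{equation}\label{bad}
P(\text{at least $u/2$ cubes are bad})\le Cn\exp(-cn^{\chi_1}/L^2).
\end{equation}

Next take
\[
F=\exp\big(s^{-2}L^{-4}(K(Q)1_{\{Q\text{ light}\}}-L^2N_1(Q))\big).
\]
In case (a), $EF\le1+\exp(-cms^{d-2})$. In the other cases, the bounds on the mean and variance give $P(V_x\ge1)\ge c\min\{1,v\}$ and $P(V_x>(1+\eta)m)\le Cv/m^2$. Hence $EN_1\ge cks^2/L$, whereas $EK(Q)\le Cks^2$. Apply (\ref{conc}) to $\Psi=s^{-2}(L^{-2}K(Q)-N_1)$ with $a=L^{-2}$. We obtain $EF\le\exp(-ckL^{-3}+CkL^{-4})\le1$. Exceptional light cubes carry time $O(s^dm)=o(n)$. So Lemma \ref{cond} gives
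\begin{equation}\label{light}
P\Big(\sum_{Q\text{ light}}K(Q)>\frac n4+L^2\sum_QN_1(Q)\Big)\le Cn\exp(-cns^{-2}L^{-4}).
\end{equation}

Discard the events in (\ref{bad}), (\ref{light}) and Lemma \ref{iso}. By (\ref{par}), their total probability is at most $\exp(-n^{\chi-o(1)})$. Two cases remain.

If the light cubes carry time at least $n/2$, then $\sum N_1(Q)\ge n/(4L^2)$. Each site counted here has $\psi(V_x)\ge q^{(1+\eta)m}\ge cn^{-\delta-\eta}$.

Otherwise the heavy cubes carry time at least $n/2$, so more than $u$ light cubes have a heavy neighbor. At least $u/2$ of these are not bad. Hence $\sum N_2(Q)\ge us^d/8\ge n^{\chi_1+\sigma}/8$. Each site counted here has $\psi(V_x)\ge2^{-m}q^{\eta m}\ge cn^{-\delta'-\eta}$.

In both cases $\sum_x\psi(V_x)\ge n^{\chi-3\eta}$, by (\ref{par}). Lemma \ref{local} now gives $P(M(n)<m)\le\exp(-n^{\chi-4\eta})$. This completes the proof of Theorem \ref{m4}.\qed

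\end{document}
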